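\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lattice packings and circumscribed cylinders]
{Lattice packings and circumscribed cylinders of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every origin-symmetric convex body in $\R^3$ has a lattice
packing of density greater than $2/3$. This improves Smith's bound $0.53835$;
the conjectured optimal value $\pi/\sqrt{18}=0.74048\ldots$ is not reached.
The packing consists of planar layers, whose direction is selected by means of
the Busemann intersection inequality. We also solve the maximin problem for
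circumscribed cylinders in dimensions $3$, $7$ and $23$. In particular, every
origin-symmetric convex body in $\R^3$ lies in a cylinder of at most
$(1+\sqrt5)/2$ times its volume, and this factor is needed exactly for the
linear images of the regular dodecahedron.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in the geometry of numbers asks which convex bodies are the
hardest to pack. Write $\delta_L(K)$ for the largest density of a lattice
packing by translates of a convex body $K$. In the plane, Reinhardt
\cite{Reinhardt} conjectured that the minimum of $\delta_L$ over
origin-symmetric bodies is $0.9024\ldots$, the density of the smoothed octagon.
Tammela \cite{Tammela} proved the lower bound $0.8926$.

In three dimensions, a conjecture attributed to Ulam says that no convex body
packs less densely than the ball. Its version for symmetric bodies and lattices
is the following.

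\medskip

\noindent{\bf Lattice packing problem.} Is
$\delta_L(K)\geq\pi/\sqrt{18}=0.74048\ldots$ for every origin-symmetric convex
body $K\subset\R^3$?

\medskip

Kallus \cite{Kallus} gave an affirmative answer for bodies close to the ball.
For arbitrary symmetric bodies, the Minkowski--Hlawka theorem yields
$\zeta(3)/4=0.3005\ldots$; see \cite{Rogers}. Smith improved this in
\cite{Smith99}, and in \cite{Smith05} he proved
$$\delta_L(K)\geq0.53835,$$
which is the best earlier bound that we know of. See Bezdek--Kuperberg
\cite{BK} for a survey. Our first theorem does not settle the problem, but it
closes more than three fifths of the remaining gap.

\begin{theorem}\label{T1}
Every origin-symmetric convex body $K\subset\R^3$ satisfies
$$\delta_L(K)\geq0.6671>\frac23.$$
\end{theorem}

The lattice is obtained by stacking translates of a planar lattice adapted to a
central section of $K$, see Lemma \ref{Llayer}. This construction is classical.
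Combined with Tammela's bound in an arbitrary direction, it gives essentially
Smith's constant. The gain comes from the choice of direction. We put $K$ in
isotropic position and show that, whenever stacking fails in a direction, the
sections at one fixed height in that direction are large, see Proposition
\ref{Pprofile}. If this happened in all directions, the intersection body of
$K$ would be too large for Busemann's inequality.

A second way to pack a body is to enclose it in a cylinder and to pack the
cylinder. By a {\it cylinder} in $\R^n$ we mean the Minkowski sum of an
$(n-1)$-dimensional compact convex set and a segment not parallel to it.

\begin{definition}
The {\it cylinder ratio} of a convex body $K\subset\R^n$ is
$$c(K)=\inf\{V(Z)/V(K):\ Z\text{ is a cylinder containing }K\}.$$
\end{definition}

For symmetric $K$, the best cylinder with a given direction has volume equal to
the length of the central chord times the volume of the projection. This product
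was studied by Rogers--Shephard \cite{RS58}. Its extreme values determine the
inner and outer radii of a unit ball relative to its Holmes--Thompson
isoperimetrix, which were investigated by Martini--Mustafaev \cite{MM}.
Mustafaev \cite{Mustafaev} related the smallest circumscribed cylinders to the
largest double cones inscribed in the polar body.

\medskip

\noindent{\bf Maximin problem for cylinders.} Find the maximum of $c(K)$ over
origin-symmetric convex bodies $K\subset\R^n$, and the bodies that attain it.

\medskip

In the plane the answer is classical: the maximum is $4/3$, attained by affine
regular hexagons. To our knowledge, the maximum has not been determined for any
$n\geq3$. In $\R^3$ the ball has Archimedes' ratio $3/2$, and it turns out not
to be extremal. Put
$$N=\frac{n(n+1)}2,\qquad \gamma_n=\frac{2+(n-1)\sqrt{n+2}}{n+1}.$$

\begin{theorem}\label{T2}
Let $n\geq2$ and let $K\subset\R^n$ be an origin-symmetric convex body. Then
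$c(K)\leq\gamma_n$. Equality holds if and only if $K$ is a linear image of a
polytope
\begin{equation}\label{poly}
\{x\in\R^n:\ |x\cdot u_i|\leq1,\ i=1,\ldots,N\}
\end{equation}
whose facets have equal volumes, where the unit vectors $u_i$ span $N$
equiangular lines. Such polytopes exist for $n=2,3,7,23$. For $n=3$, the maximum
of $c(K)$ is $(1+\sqrt5)/2$, and the maximizers are the linear images of the
regular dodecahedron.
\end{theorem}

The proof writes the volumes of cylinders in terms of the cone-volume measure,
and then applies an inequality from the theory of projection constants. The two
theorems have the following consequences.

\begin{corollary}\label{C1}
Every convex body $K\subset\R^3$, symmetric or not, satisfies
$\delta_L(K)>4/15$. Every origin-symmetric convex body $K\subset\R^4$ satisfies
$\delta_L(K)>0.356$.
\end{corollary}

\section{Preliminaries}

This section fixes notation and states the known results that are used later.
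For background we refer to Gardner \cite{Gardner}, Rogers \cite{Rogers} and
Schneider \cite{Schneider}.

We write $B^n$ for the unit ball of $\R^n$ and $\sigma$ for the
rotation-invariant probability measure on $S^{n-1}$. The $k$-dimensional volume
is $V_k$, and $V=V_n$. The orthogonal projection of $K$ onto $u^\perp$ is
$K|u^\perp$, and $t_+=\max\{t,0\}$. The class of origin-symmetric convex bodies
in $\R^n$ is $\mathcal K_e^n$. For $K\in\mathcal K_e^n$, the support function,
the radial function and the norm of $K$ are $h_K$, $\rho_K$ and
$\|\cdot\|_K=1/\rho_K$.

\subsection{Sections.}
For $K\in\mathcal K_e^3$ and $u\in S^2$, let
$$A_u(t)=V_2\big(K\cap(u^\perp+tu)\big).$$
By Brunn's theorem, $\sqrt{A_u}$ is concave on $[-h_K(u),h_K(u)]$. It is also
even and continuous there, and it vanishes outside this interval.

The intersection body $\mathrm IK$ has radial function $A_u(0)$. The {\it
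Busemann intersection inequality} \cite{Busemann} says that ellipsoids maximize
$V(\mathrm IK)$ for given $V(K)$. In $\R^3$ it reads
\begin{equation}\label{bus}
\int_{S^2}A_u(0)^3\,d\sigma(u)\leq\frac{9\pi}{16}V(K)^2.
\end{equation}

\subsection{Lattices.}
A lattice $\Lambda$ is {\it admissible} for $K\in\mathcal K_e^n$ if the origin
is its only point in the interior of $K$. In this case $K+2\Lambda$ is a
packing, so
\begin{equation}\label{dens}
\delta_L(K)\geq\frac{V(K)}{2^n\det\Lambda}.
\end{equation}
Equality holds for some admissible lattice. Both $\delta_L$ and $c$ are
invariant under invertible linear maps.

Tammela's theorem \cite{Tammela} gives $\delta_L(D)\geq0.8926$ for every
$D\in\mathcal K_e^2$. Since enlarging a lattice by a dilation preserves
admissibility, $D$ has an admissible lattice $\Lambda_0$ with
\begin{equation}\label{tam}
\det\Lambda_0=\alpha V_2(D),\qquad\text{where }\ \alpha=\frac1{3.5704}>0.28.
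\end{equation}

\subsection{The cone-volume measure.}
Let $S_K$ be the surface area measure of $K\in\mathcal K_e^n$. The normalized
cone-volume measure $h_K\,dS_K/(nV(K))$ is a probability measure on $S^{n-1}$.
Denote by $\mu_K$ its image under $u\mapsto u/h_K(u)$. Then $h_K=1$ on the
support of $\mu_K$, and this support spans $\R^n$. Cauchy's projection formula
becomes
\begin{equation}\label{cauchy}
2V_{n-1}(K|u^\perp)=nV(K)\int|u\cdot y|\,d\mu_K(y),\qquad u\in S^{n-1}.
\end{equation}
By the affine contravariance of the cone-volume measure, $\mu_{\phi K}$ is the
image of $\mu_K$ under $\phi^{-\mathrm t}$ for every
$\phi\in\operatorname{GL}(n)$.

\subsection{Equiangular lines.}\label{Seq}
Distinct lines spanned by unit vectors $u_i\in\R^n$ are {\it equiangular} if
$|u_i\cdot u_j|$ has the same value for all $i\neq j$. We use the following
standard facts; see Lemmens--Seidel \cite{LS} and Taylor \cite{Taylor}. There
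are at most $N$ such lines. If there are exactly $N$, then
\begin{equation}\label{etf}
|u_i\cdot u_j|=\frac1{\sqrt{n+2}}\quad(i\neq j),\qquad
\sum_{i=1}^Nu_i\otimes u_i=\frac Nn I.
\end{equation}
For $n=2,3,7,23$ there are systems of $N$ equiangular lines whose symmetry group
is transitive on the lines. For $n=3$ the system is unique up to isometry, and
consists of the six diagonals of a regular icosahedron.

\section{Lattices built from planar layers}

In Sections 3--5 we fix the constants
$$a=0.526,\qquad\tau=0.892.$$
The next lemma uses the averaging over shifts familiar from proofs of the
Minkowski--Hlawka theorem; compare \cite{Rogers,Smith05}.

\begin{lemma}\label{Llayer}
Let $K\in\mathcal K_e^3$, $u\in S^2$ and $t>0$. If $A_u(t)\leq a^2A_u(0)$, then
$$\delta_L(K)\geq\frac{V(K)}{8\alpha\,tA_u(0)}.$$
\end{lemma}

\begin{proof}
By Brunn's theorem, $A_u(jt)\leq(1-j(1-a))_+^2A_u(0)$ for every integer
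$j\geq1$. The right side vanishes for $j\geq3$. Hence
\begin{equation}\label{sum}
\sum_{j\geq1}A_u(jt)\leq(0.526^2+0.052^2)A_u(0)=0.27938\,A_u(0)<\alpha A_u(0).
\end{equation}

By (\ref{tam}), there is a lattice $\Lambda_0\subset u^\perp$ of determinant
$\alpha A_u(0)$ that is admissible for $K\cap u^\perp$. Choose $w$ uniformly at
random in the torus $u^\perp/\Lambda_0$, and put
$$\Lambda_w=\Lambda_0+\mathbb Z(tu+w).$$
For $j\geq1$, the point $jw$ is also uniform in the torus. Thus the expected
number of points of $\Lambda_0+j(tu+w)$ in $K$ is $A_u(jt)/\det\Lambda_0$. By
(\ref{sum}), these expectations add up to less than $1$. So for some $w$, no
layer with $j\geq1$ meets $K$. By symmetry, no layer with $j\leq-1$ meets $K$
either. This lattice $\Lambda_w$ is admissible and has determinant
$\alpha tA_u(0)$. Now apply (\ref{dens}).
\end{proof}

\section{An inequality for concave profiles}

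We call $r:[0,\infty)\to[0,1]$ a {\it profile} if $r$ is continuous and concave
on some interval $[0,H]$, vanishes on $(H,\infty)$, and satisfies
$$r(0)=1,\qquad\int_0^\infty r(t)^2\,dt=\frac23.$$
The model is $r(t)^2=(1-t^2)_+$, which describes the sections of $B^3$.

\begin{proposition}\label{Pprofile}
Let $r$ be a profile with $r(\tau)\geq a$, and define $s>0$ by
\begin{equation}\label{defs}
\int_0^\infty t^2r(t)^2\,dt=\frac4{21}s^2.
\end{equation}
Then $r(s)^2>(1-s^2)_+$.
\end{proposition}

The proposition follows from Lemmas \ref{Lleft} and \ref{Lright} below, in which
$r$ and $s$ are as in its statement. Note that $H\geq\tau$, since $r(\tau)>0$.
In both lemmas we compare $r$ with a function that it crosses only once, a
standard device for moments of section functions (see, e.g., \cite{MP}).

\begin{lemma}\label{Lleft}
If $s\leq\tau$, then $r(s)^2>1-s^2$.
\end{lemma}

\begin{proof}
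Put $k=1-a=0.474$. For $0<L\leq\tau$, define
$$g_L(t)=\min\Big\{1,\ a+\frac{k(\tau-t)}L\Big\}\quad\text{for }0\leq t\leq\tau,
\qquad g_L(t)=0\quad\text{for }t>\tau.$$
With $b=\tau-L$, direct integration gives
\begin{align*}
m(L)&:=\int_0^\infty g_L^2\,dt=\tau-p_0L,\\
M(L)&:=\int_0^\infty t^2g_L^2\,dt=\frac{\tau^3}3-L\,(p_0b^2+2p_1bL+p_2L^2),
\end{align*}
where $p_j=\frac{2k}{j+2}-\frac{k^2}{j+3}$. The exact values are
$$p_0=0.399108,\qquad p_1=0.259831,\qquad p_2=0.1920648.$$

On $[0,b]$ we have $r\leq1=g_L$. On $[b,\tau]$ the function $r-g_L$ is concave,
and it is nonnegative at $\tau$. Hence there is $\xi\in[b,\tau]$, depending on
$L$, such that $r\leq g_L$ on $[0,\xi]$ and $r\geq g_L$ on $[\xi,\infty)$.
Integrating $(t^2-\xi^2)(r^2-g_L^2)\geq0$, we obtain
\begin{equation}\label{cross}
\frac4{21}s^2\geq M(L)+\xi^2\Big(\frac23-m(L)\Big).
\end{equation}
First take $L=(\tau-\frac23)/p_0=0.564592\ldots$. Then $m(L)=\frac23$ and
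$M(L)=0.123621\ldots$. By (\ref{cross}), $s^2>0.649$, and therefore
$$s>0.8056.$$

Suppose now that $r(s)\leq\sqrt{1-s^2}$, and take $L=0.615$. At $t=0.8056$,
$$\sqrt{1-t^2}<0.5925<g_L(t).$$
On $[0.8056,\tau]$, the derivative of $\sqrt{1-t^2}$ is less than $-1$, while
$g_L'=-k/L>-1$. It follows that $r(s)<g_L(s)$, and so $\xi>s$. Since
$m(L)=0.646548\ldots$ and $M(L)=0.118624\ldots$, inequality (\ref{cross}) gives
$$\frac4{21}s^2\geq0.1186+0.0201\,s^2.$$
Thus $s^2>0.696$, and in particular $s>0.83$.

On the other hand, concavity on $[0,\tau]$ gives $r(s)\geq1-\lambda s>0$, where
$\lambda=k/\tau$. Hence $(1-\lambda s)^2\leq1-s^2$, that is,
$$s\leq\frac{2\lambda}{1+\lambda^2}=0.8287\ldots.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{Lright}
If $s>\tau$, then $r(s)^2>(1-s^2)_+$.
\end{lemma}

\begin{proof}
Suppose that $r(s)^2\leq(1-s^2)_+$, and put $q=\min\{s,H\}\geq\tau$. We first
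show that
\begin{equation}\label{tail}
\int_q^\infty r^2\,dt\leq0.00425,\qquad
\int_q^\infty\Big(t^2-\frac{q^2}2\Big)r^2\,dt\leq0.00237\,q^2.
\end{equation}

Both integrals vanish if $s\geq H$. So let $s<H$. Then $q=s$, the number
$y=r(s)$ is positive, and $s^2+y^2\leq1$. The Cauchy--Schwarz inequality gives
$12s+5y\leq13$, whence
$$0<s-\tau\leq\frac5{12}(0.46-y).$$
In particular $y<0.46<a$. Since $r$ is concave and $r(\tau)\geq a$,
\begin{equation}\label{line}
r(t)\leq y\Big(1-\frac{t-s}\eta\Big)_+\quad\text{for }t\geq s,
\qquad\text{where }\ \eta=\frac{y(s-\tau)}{a-y}.
\end{equation}
Moreover, $a-y=(0.46-y)+0.066\geq2\sqrt{0.066\,(0.46-y)}$. Therefore
$$\eta\leq0.811\,y\sqrt{0.46-y}.$$
The function $y^j\sqrt{0.46-y}$ is largest at $y=0.46\cdot\frac{2j}{2j+1}$.
Using this for $j=1$ and $j=3$, we get
$$\eta<0.098<0.11\,s,\qquad T:=\frac{y^2\eta}3<0.00425.$$
By (\ref{line}), the first integral in (\ref{tail}) is at most $T$, and the
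second is at most
$$T\Big(\frac{s^2}2+\frac{s\eta}2+\frac{\eta^2}{10}\Big)
\leq0.55621\,Ts^2<0.00237\,s^2.$$
This proves (\ref{tail}).

Next let $m=\int_0^qr^2\,dt$. By (\ref{tail}), $0.6624<m\leq\frac23$. Since
$1-t/q\leq r(t)\leq1$ on $[0,q]$, there is $\kappa\in[0,1]$ with
\begin{equation}\label{kappa}
m=\int_0^q\Big(1-\frac{\kappa t}q\Big)^2dt
=q\Big(1-\kappa+\frac{\kappa^2}3\Big).
\end{equation}
The function $r(t)-(1-\kappa t/q)$ is concave on $[0,q]$ and vanishes at $0$. So
it is nonnegative up to some point $\xi\in[0,q]$ and nonpositive after it.
Integrating $(t^2-\xi^2)\big(r^2-(1-\kappa t/q)^2\big)\leq0$ and using
(\ref{kappa}), we find
$$\int_0^qt^2r^2\,dt\leq q^3\Big(\frac13-\frac\kappa2+\frac{\kappa^2}5\Big)
=\frac{q^2m}2-\frac{q^3}6\Big(1-\frac{\kappa^2}5\Big).$$
Together with (\ref{defs}), (\ref{tail}) and $q\leq s$, this yields
$$\frac4{21}q^2\leq\frac{q^2}3-\frac{q^3}6\Big(1-\frac{\kappa^2}5\Big)
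+0.00237\,q^2.$$
Consequently,
\begin{equation}\label{upper}
q\Big(1-\frac{\kappa^2}5\Big)\leq\frac67+0.01422<0.8714.
\end{equation}

By (\ref{kappa}), the left side of (\ref{upper}) equals $m\psi(\kappa)$, where
$$\psi(\kappa)=\frac{1-\kappa^2/5}{1-\kappa+\kappa^2/3}.$$
The derivative of $\psi$ has the sign of
$1-\frac{16}{15}\kappa+\frac15\kappa^2$, so $\psi$ increases on $[0,1]$. Also
$1-\kappa+\kappa^2/3=m/q\leq2/(3\tau)<0.7474$, which forces $\kappa>0.278$.
Hence
$$m\psi(\kappa)>0.6624\,\psi(0.278)>0.6624\cdot1.3166>0.872.$$
This contradicts (\ref{upper}).
\end{proof}

\section{The lower bound for the lattice packing density}

The following identity is a form of Archimedes' hat-box theorem.

\begin{lemma}\label{Larch}
Let $K\in\mathcal K_e^3$ and $t_0>0$. If $t_0B^3\subset K$, then
$$\int_{S^2}\big(A_u(0)-A_u(t_0)\big)\,d\sigma(u)=\pi t_0^2.$$
\end{lemma}

\begin{proof}
For fixed $x\neq0$, the image of $\sigma$ under $u\mapsto x\cdot u$ is the
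uniform distribution on $[-|x|,|x|]$. By Fubini's theorem and polar coordinates,
for almost every $t>0$,
$$\int_{S^2}A_u(t)\,d\sigma(u)=\int_{\{x\in K:\,|x|>t\}}\frac{dx}{2|x|}
=\pi\int_{S^2}(\rho_K^2-t^2)_+\,d\sigma.$$
Both sides are continuous on $[0,t_0]$, because $h_K\geq t_0$. So the formula
holds at $t=0$ and at $t=t_0$. Subtract the two cases and use $\rho_K\geq t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
After a linear transformation, we may assume that
\begin{equation}\label{iso}
\frac1{V(K)}\int_K(x\cdot u)^2\,dx=\frac15\qquad\text{for all }u\in S^2.
\end{equation}
For $u\in S^2$, put
$$z_u=\frac{4A_u(0)}{3V(K)},\qquad
r_u(t)=\Big(\frac{A_u(t/z_u)}{A_u(0)}\Big)^{1/2}.$$
By Fubini's theorem and (\ref{iso}),
$$\int_0^\infty r_u^2\,dt=\frac{z_uV(K)}{2A_u(0)}=\frac23,\qquad
\int_0^\infty t^2r_u^2\,dt=\frac{z_u^3V(K)}{10A_u(0)}=\frac2{15}z_u^2.$$
Thus $r_u$ is a profile. The number defined by (\ref{defs}) is $s=t_0z_u$, where
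$t_0=\sqrt{7/10}$ does not depend on $u$.

Suppose that $r_u(\tau)\geq a$ for every $u\in S^2$. Then Proposition
\ref{Pprofile} gives
\begin{equation}\label{all}
\frac{A_u(t_0)}{A_u(0)}>(1-t_0^2z_u^2)_+\qquad\text{for all }u\in S^2.
\end{equation}
In particular $A_u(t_0)>0$ for all $u$. Hence $h_K\geq t_0$, that is,
$t_0B^3\subset K$. By Lemma \ref{Larch}, (\ref{all}) and (\ref{bus}),
$$\pi t_0^2=\int_{S^2}\big(A_u(0)-A_u(t_0)\big)\,d\sigma(u)
<\frac{16\,t_0^2}{9V(K)^2}\int_{S^2}A_u(0)^3\,d\sigma(u)\leq\pi t_0^2,$$
which is impossible.

So $r_u(\tau)<a$ for some $u$. We apply Lemma \ref{Llayer} in this direction
with $t=\tau/z_u$. Since $tA_u(0)=\frac34\tau V(K)$, we conclude that
\[
\delta_L(K)\geq\frac1{6\alpha\tau}=\frac{3.5704}{5.352}>0.6671.\qedhere
\]
\end{proof}

\section{Solution of the maximin problem for cylinders}

\begin{lemma}\label{Lcyl}
For $K\in\mathcal K_e^n$, the infimum defining $c(K)$ is attained by an
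origin-symmetric cylinder, and
\begin{equation}\label{cK}
c(K)=\min_{x\neq0}\frac n{\|x\|_K}\int|x\cdot y|\,d\mu_K(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\supset K$ be a cylinder whose segment has direction $u\in S^{n-1}$ and
length $l$. Every chord of $Z$ parallel to $u$ has length $l$. Hence
$$V(Z)=l\,V_{n-1}(Z|u^\perp)\geq2\rho_K(u)V_{n-1}(K|u^\perp).$$
Equality holds for the part of $K+\R u$ between two parallel supporting
hyperplanes of $K$ at the points $\pm\rho_K(u)u$. Now minimize over $u$ and use
(\ref{cauchy}).
\end{proof}

The inequality in the next lemma is known. It underlies the bound $\gamma_n$ for
projection constants, which was stated by K\"onig--Tomczak-Jaegermann \cite{KT}
and proved by Der\c{e}gowska--Lewandowska \cite{DL} with the method of Bukh--Cox
\cite{BC}. See also Glazyrin \cite{Glazyrin}. We give a proof along the same
lines, since the equality case is needed.

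\begin{lemma}\label{Lmom}
Let $\mu$ be a compactly supported probability measure on $\R^n\setminus\{0\}$
with $\int x\otimes x\,d\mu(x)=\frac1nI$. Then
$$n\iint|x\cdot y|\,d\mu(x)\,d\mu(y)\leq\gamma_n.$$
If equality holds, then $\mu$ is concentrated on $S^{n-1}$ and gives mass $1/N$
to each of $N$ equiangular lines.
\end{lemma}

\begin{proof}
Write $\hat x=x/|x|$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Put
$$w=\int|x|\,d\mu,\qquad G=\int|x|\,\hat x\otimes\hat x\,d\mu,\qquad
G_0=G-\frac wnI.$$
Since $\int|x|^2d\mu=1$, we have $w\leq1$. Since $G_0$ has trace zero,
$\int G_0x\cdot x\,d\mu=0$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|G_0\|^2&=\int(1-w|x|)\,|x|\,(G_0\hat x\cdot\hat x)\,d\mu\\
&\leq\sqrt{1-w^2}\,\Big(\int|G_0x|^2d\mu\Big)^{1/2}
=\sqrt{\frac{1-w^2}n}\,\|G_0\|.
\end{align*}
Therefore
\begin{equation}\label{second}
\iint(\hat x\cdot\hat y)^2|x||y|\,d\mu\,d\mu=\|G\|^2
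=\|G_0\|^2+\frac{w^2}n\leq\frac1n.
\end{equation}

Let $\beta=1/\sqrt{n+2}$. By the addition theorem for spherical harmonics, the
Gegenbauer polynomials
$$Q_2(t)=t^2-\frac1n,\qquad Q_4(t)=t^4-\frac{6t^2}{n+4}+\frac3{(n+2)(n+4)}$$
define positive definite kernels on $S^{n-1}$. The identity
$$(t^2-\beta^2)^2=Q_4(t)+\Big(\frac6{n+4}-\frac2{n+2}\Big)Q_2(t)
+\frac{(1-\beta^2)^2}N$$
has positive coefficients, and so
\begin{equation}\label{fourth}
\iint\big((\hat x\cdot\hat y)^2-\beta^2\big)^2|x||y|\,d\mu\,d\mu
\geq\frac{(1-\beta^2)^2}Nw^2.
\end{equation}
For $|t|\leq1$,
\begin{equation}\label{point}
2\beta|t|=t^2+\beta^2-(|t|-\beta)^2
\leq t^2+\beta^2-\frac{(t^2-\beta^2)^2}{(1+\beta)^2},
\end{equation}
with equality only when $|t|\in\{\beta,1\}$. Put $t=\hat x\cdot\hat y$ and
integrate against $|x||y|\,d\mu\,d\mu$. By (\ref{second}) and (\ref{fourth}),
$$2\beta\iint|x\cdot y|\,d\mu\,d\mu
\leq\frac1n+\Big(\beta^2-\frac{(1-\beta)^2}N\Big)w^2.$$
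The coefficient of $w^2$ is positive, and for $w=1$ the right side equals
$2\beta\gamma_n/n$. This proves the inequality.

Assume that equality holds. Then $w=1$, so $\mu$ is concentrated on $S^{n-1}$.
By (\ref{point}), $|x\cdot y|\in\{\beta,1\}$ for all $x,y$ in the support of
$\mu$. Thus the support lies on at most $N$ equiangular lines. If these have
masses $m_i$, equality in (\ref{fourth}) says that $\sum m_i^2=1/N$. Since
$\sum m_i=1$, there are exactly $N$ lines, each of mass $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After a linear transformation of $K$, we may assume that
$\int x\otimes x\,d\mu_K=\frac1nI$. This is the position in which the ellipsoid
of Lutwak--Yang--Zhang \cite{LYZ} is the unit ball. For $x$ in the support of
$\mu_K$, we have $|x|^2\leq\|x\|_Kh_K(x)=\|x\|_K$. By (\ref{cK}) and Lemma
\ref{Lmom},
$$c(K)=c(K)\int|x|^2d\mu_K\leq c(K)\int\|x\|_K\,d\mu_K
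\leq n\iint|x\cdot y|\,d\mu_K\,d\mu_K\leq\gamma_n.$$

Suppose that $c(K)=\gamma_n$. By Lemma \ref{Lmom}, the even measure $\mu_K$ is
uniform on $2N$ unit vectors $\pm u_i$ spanning equiangular lines. Hence
$h_K(\pm u_i)=1$, and $S_K$ is concentrated on these vectors, with equal masses.
So $K$ is the polytope (\ref{poly}), and its facets have equal volumes.

Conversely, let $K$ be such a polytope. Then $\mu_K$ is uniform on the vectors
$\pm u_j$. Fix $i$. By (\ref{etf}), we can choose the signs of the other vectors
so that $u_i\cdot u_j=1/\sqrt{n+2}$ for $j\neq i$. Applying the second identity
in (\ref{etf}) to $u_i$, we get
$$\sum_{j=1}^Nu_j=\Big(1+\frac{n-1}2\sqrt{n+2}\Big)u_i=\frac Nn\gamma_nu_i.$$
Thus, for every $x\in\R^n$,
$$n\int|x\cdot y|\,d\mu_K(y)=\frac nN\sum_{j=1}^N|x\cdot u_j|
\geq\gamma_n|x\cdot u_i|.$$
Since $\|x\|_K=\max_i|x\cdot u_i|$, formula (\ref{cK}) gives $c(K)\geq\gamma_n$.

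For $n=2,3,7,23$, the transitive systems of Section \ref{Seq} give polytopes
(\ref{poly}) with congruent facets. For $n=3$, the only such polytope is the
regular dodecahedron, and $\gamma_3=(1+\sqrt5)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A convex body $K\subset\R^3$ has the same packing lattices as
$K'=\frac12(K-K)$. The Rogers--Shephard inequality \cite{RS57} states that
$V(K-K)\leq20V(K)$. By Theorem \ref{T1},
$$\delta_L(K)=\frac{V(K)}{V(K')}\,\delta_L(K')>\frac8{20}\cdot\frac23
=\frac4{15}.$$

Now let $K\in\mathcal K_e^4$. By Lemma \ref{Lcyl} and Theorem \ref{T2}, $K$ lies
in a cylinder $Z$ with $V(Z)\leq\gamma_4V(K)$, where $Z$ is a linear image of
$D\times[-1,1]$ for some $D\in\mathcal K_e^3$. Then
$\delta_L(Z)\geq\delta_L(D)>2/3$. Every packing lattice of $Z$ is a packing
lattice of $K$, and therefore $\delta_L(K)>2/(3\gamma_4)>0.356$.
\end{proof}

\end{document}
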